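\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,mathtools,amsthm,geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{As}[Th]{Assumption}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\Prb}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}
\title{Backward Nested Descriptors without Smoothness:\\ Central Limit Theorems and Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a backward nested family of descriptors (BNFD), each descriptor is fitted to the data projected onto its predecessor. These projections are typically discontinuous. We prove strong consistency and a central limit theorem for the population score at the sample BNFD, assuming no smoothness of the Fr\'echet functions. For principal nested spheres (PNS) and principal nested great spheres (PNGS), both results hold for every distribution with a unique population BNFD. The BNFD itself is asymptotically normal if the score has a nonsingular derivative, and for PNS and PNGS with a bounded density this condition is also necessary. For continuous densities we compute the derivative. Nondegeneracy of each single step is not enough for normality: over all distributions whose Fr\'echet functions grow quadratically, the minimax rate for the $l$-th nested sphere is exactly $n^{-2^{-l}}$, and the sample BNFD attains it. Fixed distributions come arbitrarily close to these exponents.
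\end{abstract}

\section{Introduction}

This paper is concerned with the large sample behavior of descriptors that are obtained by alternately fitting and projecting. The main examples are PNS and PNGS \cite{JDM}, and the intrinsic mean on a first geodesic principal component (IMo1GPC) \cite{HHM}. Huckemann and Eltzner \cite{HE} introduced BNFDs as a common framework. Their Theorems 4.1 and 4.5 assert strong consistency and asymptotic normality, the latter for losses whose second derivatives are continuous in expectation. Their Remark 3.11 leaves open when such hypotheses hold. (Numbers refer to the arXiv version.) The following example shows the difficulty.

\begin{Ex}\label{ex}
Project a point of $\SSS^2$ onto a great circle whose pole is at distance $t$ from the point. Tilting the circle by $\epsilon\le t$ can move the projection by about $\epsilon/t$. If the projection is also within $t$ of the antipode of the nested mean, then a tilt of order $t^2$ can reverse the direction in which the point pulls that mean.
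\end{Ex}

In particular, the uniform continuity in \cite[Assumption 3.5]{HE} fails for PNS and PNGS. There is a second obstacle. The Lagrange multiplier argument of \cite{HE} requires, in Assumption 3.10, linearly independent expected gradients of the constraining losses. The first of these losses is minimized without constraint, so its expected gradient is zero, and the assumption cannot be met as stated. We use stacked estimating equations instead, as is classical for multi-step estimators \cite{Hub,NM}. The work lies in controlling the singularities of the projections.

\textbf{Earlier work.}
Jung \cite{J} proved asymptotic normality of the first subsphere when the support avoids its poles. Park and Jung \cite{PJ} proved consistency for continuous costs minimized over random domains. More is known for a single Fr\'echet mean. The cut locus contributes to the Hessian \cite{HH,HLW}, a degenerate Hessian causes slow, \emph{smeary} rates \cite{HH,EH}, and estimation is hard near distributions with nonunique means \cite{HEH}. Following Le and Barden \cite{LB}, Lytchak and Huckemann \cite{LH} showed that the cut locus of a mean carries no mass. We borrow their use of semiconcavity and of the Laplacian at a minimum. Nakabayashi \cite{N} obtained a Gaussian limit for the gradient of a $C^{1,\alpha}$ Fr\'echet function at the sample mean. Theorem \ref{score} is a nested counterpart, which needs no such regularity in our examples.

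\textbf{Results of this paper.}
For general BNFDs we prove strong consistency and a Gaussian limit for the population score $\Psi$ at the sample BNFD (Theorems \ref{SC} and \ref{score}). For PNS and PNGS, uniqueness of the population BNFD is the only hypothesis. If $\Psi$ has a nonsingular derivative, the BNFD is asymptotically normal and the bootstrap is consistent. For Lipschitz $\Psi$ and a nonsingular score covariance, that condition is necessary for a nondegenerate Gaussian limit (Theorem \ref{CLT}). We verify differentiability for PNS and PNGS with continuous densities, and for the IMo1GPC on Kendall's shape spaces with $C^1$ densities.

One would like to drop all conditions on the distribution except uniqueness and positive definite Hessians. For PNS and PNGS this is possible at the first step, and we show that it is impossible at every later step. By the mechanism of Example \ref{ex}, each step can take the square root of the previous error. The minimax rate at step $l$ is $n^{-2^{-l}}$ (Theorem \ref{minimax}), so it is $n^{-1/4}$ already for the nested mean on $\SSS^2$. For every $\beta\in(1/2,1)$ there is a fixed distribution with rates $n^{-\beta^{l-1}/2}$ (Theorem \ref{fixed}). Unlike smeariness, this happens with nondegenerate Hessians.

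Two restrictions should be noted. Our descriptor spaces are compact, and for shapes in three or more dimensions we need a rank condition on the population geodesic.

\textbf{Organization.}
Section 2 sets up the framework and the examples. Section 3 states the assumptions and verifies them. The general theorems are in Section 4 and their applications in Section 5. The two constructions showing sharpness are in the Appendix.

\section{Backward Nested Families of Descriptors}

\subsection{General Framework}

Let $X,X_1,X_2,\ldots$ be i.i.d.\ with law $P$ on a Polish space $Q$. Write $\Prb_n$ for the empirical measure, $Ph=\int h\,dP$ and $\GG_n=\sqrt n(\Prb_n-P)$. The letter $C$ denotes changing constants.

As in \cite{HE}, a BNFD of length $l$ is a sequence $f_l=(p^{m-1},\ldots,p^{m-l})$ of descriptors, each lying in its predecessor, with $p^m=Q$. Let $T_l$ be the space of these sequences, with $T_0$ a point. Let $q_l:T_l\to T_{l-1}$ delete the last descriptor, and call the sets $q_l^{-1}(f_{l-1})$ \emph{fibers}. The loss $\tau_l(f_l,x)$ is the squared distance from $p^{m-l}$ of the iterated projection of $x$ onto $p^{m-l+1}$. Only the maps $q_l$ and $\tau_l$, $l=1,\ldots,k$, enter the general theory.

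\begin{Def}
Let $F_l(f)=P\tau_l(f,\cdot)$ and $F_{l,n}(f)=\Prb_n\tau_l(f,\cdot)$. A \emph{backward nested (BN) population mean} is a sequence $f_1',\ldots,f_k'$ in which $f'_l$ minimizes $F_l$ on the fiber over $f'_{l-1}$. It is \emph{unique} if each of these minimizers is. A \emph{BN sample mean} $f_{1,n},\ldots,f_{k,n}$ is any measurable choice of such a sequence for the functions $F_{l,n}$.
\end{Def}

\subsection{Principal Nested Spheres and Great Spheres}\label{pns}

Let $Q=\SSS^m$, $m\ge2$, with geodesic distance $d$, and let $N(x)=x/|x|$. A family of length $l\le m$ is given by orthonormal vectors $v_1,\ldots,v_l$ and angles $r_1,\ldots,r_l$. For $i<m$ we have $r_i\in[0,\pi]$ (PNS) or $r_i=\pi/2$ (PNGS), and $(v_i,r_i)$ is identified with $(-v_i,\pi-r_i)$. We set $r_m=0$. Give $T_l$ the quotient $\delta$ of the Euclidean metric. Starting from $Y_0=x$, put
\[
\tau_l(f_l,x)=\big(d(Y_{l-1},v_l)-r_l\big)^2,\qquad Y_l=N\big(Y_{l-1}-\langle Y_{l-1},v_l\rangle v_l\big).
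\]
If the argument of $N$ vanishes, let $Y_l$ be a unit vector orthogonal to $v_1,\ldots,v_l$, chosen semialgebraically as a function of their span.

With $b_i=\prod_{j\le i}\sin r_j$, the subsphere $p^{m-l}$ consists of the points $\sum_{i\le l}b_{i-1}\cos(r_i)v_i+b_ly$, where $y$ is a unit vector orthogonal to $v_1,\ldots,v_l$. The point $p^0$ is the nested mean. The loss used in \cite{HE} is $b_{l-1}^2\tau_l$, which has the same minimizers.

The radii $0$ and $\pi$ serve only to make $T_l$ compact. At a minimizer for PNS, $r_l=\EE\,d(Y_{l-1},v_l)$ for $l<m$. So $r_l\in\{0,\pi\}$ forces $Y_{l-1}$ to be a.s.\ constant, in which case the minimizer is not unique.

\textbf{Coordinates.}
Fix a family with $0<r_l'<\pi$ for $l<m$, and choose an orthonormal basis with $e_l=v_l'$. Put $e=e_{m+1}$, and let $\Pi_l$ be the orthogonal projection onto $E_l=\operatorname{span}(e_{l+1},\ldots,e_{m+1})$. For $u_l\in E_l$ let $R_l=\exp(u_le_l^T-e_lu_l^T)$. Nearby families are parametrized by
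\[
v_l=R_1\cdots R_le_l,\qquad \theta_l=(u_l,r_l-r_l'),\qquad \eta_l=(\theta_1,\ldots,\theta_l),
\]
where the radial entry is omitted whenever $r_l$ is fixed. For $l<m$, the vectors $y_l=(R_1\cdots R_l)^{-1}Y_l$ satisfy $y_l=N(\Pi_lR_l^{-1}y_{l-1})$. Let $d_l=d(y_{l-1},R_le_l)$, and let $\phi\in(-\pi,\pi]$ be the polar angle of $R_m^{-1}y_{m-1}$ in the $(e_m,e)$-plane. Closeness to the singularities is measured by
\[
s_l=\sin d_l,\qquad \varrho_l=s_1\cdots s_l=|\Pi_l(R_1\cdots R_l)^{-1}x|\quad(l<m),\qquad s_m=\pi-|\phi|.
\]

\textbf{Gradients.}
Where $s_l>0$, we have $\nabla_{\theta_l}\tau_l=J(\theta_l)g_l$, with a smooth matrix function $J$, $J(0)=I$, and
\begin{equation}\label{g}
g_l=-2(d_l-r_l)\,(y_l,1)\quad(l<m),\qquad g_m=-2\phi .
\end{equation}
Again the radial entry is omitted for PNGS. We have $|N(a)-N(b)|\le2|a-b|/|a|$, and $\phi$ jumps only at the angle $\pi$. Hence, for two values of $(\theta_l,y_{l-1})$,
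\begin{equation}\label{step}
|y_l-\tilde y_l|+|g_l-\tilde g_l|\le C\min\Big\{1,\frac{|\theta_l-\tilde\theta_l|+|y_{l-1}-\tilde y_{l-1}|}{s_l}\Big\},
\end{equation}
without the first term if $l=m$. This holds for any bounded definition of $g_l$ at the singularities. In the same way,
\begin{equation}\label{all}
|g_l(\eta_l,x)-g_l(\tilde\eta_l,x)|\le C|\eta_l-\tilde\eta_l|/\varrho_l(\eta_l,x)\qquad(l<m).
\end{equation}

\textbf{Semiconcavity.}
The loss $\tau_l$ is the minimum of $d\big(y_{l-1},R_l(\cos r_l\,e_l+\sin r_l\,y)\big)^2$ over unit vectors $y\in E_l$. Squared spherical distances are uniformly semiconcave and Lipschitz. So $\theta_l\mapsto\tau_l-K|\theta_l|^2$ is concave near $0$, for some $K=K(m)$.

\subsection{The IMo1GPC for Kendall's Shape Spaces}\label{kendall}

For $L$ landmarks in $\RR^D$, let $Q$ be the unit sphere of $\RR^{D\times(L-1)}$, so that the shapes are the orbits of $SO(D)$. Geodesics of shapes are represented by $\gamma(t)=z\cos t+w\sin t$, with $z,w$ orthonormal and $zw^T$ symmetric \cite{HHM}. The space $T_1$ consists of these pairs modulo $SO(D)\times O(2)$. The space $T_2$ consists of them modulo $SO(D)$ and $w\mapsto-w$, with $z$ representing the nested mean. Let
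\[
\tau_1=\min_{A\in SO(D),\,t\in\RR}d\big(x,A\gamma(t)\big)^2,\qquad \tau_2=\min\{t^2:\ (A,t)\text{ attains }\tau_1\text{ for some }A\}.
\]
Thus $\tau_2$ is the squared arc length from the nested mean to the projection of $x$.

Call $\gamma$ \emph{regular} if $D=2$, or if the $2D$ rows of $z$ and $w$ are linearly independent. For $D=2$, the matrices $z,w$ are Hermitian orthonormal vectors in $\mathbb C^{L-1}$. So in both cases
\begin{equation}\label{reg}
A_1z+A_2w=0,\quad A_1,A_2\in\operatorname{span}SO(D)\quad\Longrightarrow\quad A_1=A_2=0 .
\end{equation}

\section{Assumptions for the Main Results}

\subsection{An Assumption for Strong Consistency}

\begin{As}\label{A1}
The $T_l$ are compact metric spaces, and the $q_l$ are continuous, open and onto. The $\tau_l$ are bounded, Borel measurable and continuous along fibers. The BN population mean is unique. For $P$-a.e.\ $x$, the function $\tau_l(\cdot,x)$ on $T_l$ is continuous at every point of the fiber over $f'_{l-1}$.
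\end{As}

For spheres the last requirement is automatic, because optimal poles keep away from the data.

\begin{Lem}\label{moment}
Consider a BN population mean for PNS or PNGS, and let $l<m$. If $r'_l\in[r_0,\pi-r_0]$ with $r_0>0$, then $\EE[1/s_l]\le C(m,r_0)$ at this mean.
\end{Lem}

\begin{proof}
Regard $\tau_l$ as a function of $u_l$ alone. For $t>0$ consider
\[
t^{-2}\sum_{i>l}\big(\tau_l(te_i)+\tau_l(-te_i)-2\tau_l(0)\big).
\]
Its expectation is nonnegative by optimality, and it is bounded above by semiconcavity. As $t\to0$, it tends to $-\infty$ if $s_l=0$. Otherwise it tends to the Laplacian on $\SSS^{m-l+1}$, which is
\[
2+2(m-l)(d_l-r'_l)\cot d_l\le C-c/s_l,
\]
with $C,c>0$ depending only on $m$ and $r_0$. Fatou's lemma gives $0\le C-c\,\EE[1/s_l]$.
\end{proof}

\subsection{An Additional Assumption for the Limit Theorems}

\begin{As}\label{A2}
Near $f'_k$ there are coordinates $\eta=(\theta_1,\ldots,\theta_k)$, ranging over a product $U$ of Euclidean balls around $0$, such that $\eta_l=(\theta_1,\ldots,\theta_l)$ is a chart of $T_l$ centered at $f_l'$. Moreover:
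\begin{itemize}
\item[(a)] For some $K$, all the functions $\theta_l\mapsto\tau_l(\eta_l,x)-K|\theta_l|^2$ are concave.
\item[(b)] Let the \emph{score} $\psi_l(\eta,x)$ be the supergradient of least norm of $\theta_l\mapsto\tau_l(\eta_l,x)$. The coordinates of $\psi=(\psi_1,\ldots,\psi_k)$, indexed by $\eta\in U$, form a $P$-Donsker class.
\end{itemize}
\end{As}

After shrinking $U$, the score is bounded. We write
\[
\Psi(\eta)=P\psi(\eta,\cdot),\qquad B=\operatorname{Cov}\psi(0,X).
\]
The block $\Psi_l$ depends only on $\eta_l$. For PNS and PNGS we set $g_l=J^{-1}\psi_l$ at the singularities. The factor $J$ affects neither the zeros of $\Psi$, nor its Lipschitz continuity, nor its derivative at a zero $\eta=0$. So we may compute with $g=(g_1,\ldots,g_k)$ in place of $\psi$.

\textbf{Tame losses.}
Call a function \emph{tame} if it is definable in the o-minimal structure $\RR_{\rm an}$. This covers semialgebraic functions, $\arccos$ and analytic functions restricted to compact boxes, and it is preserved by all first order constructions \cite{DM}. If $h(a,x)$ is tame and bounded, the subgraphs of the functions $h(a,\cdot)$ form a VC class \cite[Chapter 5]{D}. By \cite[Theorems 2.5.2, 2.6.7, 2.14.1]{VW}, these functions are then Donsker for every $P$, and
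\begin{equation}\label{VC}
\EE\sup_a|\GG_nh(a,\cdot)|\le C\quad\text{uniformly in $n$ and $P$.}
\end{equation}
A tame loss has a tame score, so it satisfies (b) for every $P$.

\begin{Th}\label{verify}
Suppose that the BN population mean is unique. Then Assumptions \ref{A1} and \ref{A2} hold
\begin{itemize}
\item[(i)] for PNS and PNGS, whatever $P$ is;
\item[(ii)] for the IMo1GPC, if $P$ has a density and the population geodesic is regular.
\end{itemize}
\end{Th}

\begin{proof}
(i): By Lemma \ref{moment}, $s_1,\ldots,s_{l-1}>0$ a.s. Thus $Y_{l-1}$ is a.s.\ continuous at $f'_{l-1}$, which gives the continuity of $\tau_l$. The $q_l$ are fiber bundles modulo finite groups, hence open. The losses are tame, and (a) was shown in Section \ref{pns}.

(ii): The spaces are quotients of a compact set by compact groups, which gives the topological requirements. The function $x\mapsto\max_{A,t}\langle x,A\gamma(t)\rangle$ is convex and homogeneous. At its points of differentiability, hence a.e., the maximizing point $A\gamma(t)$ is unique. By \eqref{reg}, this point determines $t$ modulo the period, which is $\pi$ for even $D$ and $2\pi$ for odd $D$. So $\tau_2(\cdot,x)$ is continuous at the points of the population fiber for a.e.\ $x$.

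By \eqref{reg} again, the equations defining the pairs $(z,w)$ have independent gradients at a regular pair, and the stabilizer of such a pair consists of elements acting trivially. An analytic slice therefore gives $\theta_1$, and we let $\theta_2$ be the shift along the geodesic. Both losses are tame, and each is a minimum of uniformly semiconcave functions of its own variable.
\end{proof}

\section{The Main Results}

\subsection{Asymptotic Theorems}

The first proof follows the usual pattern of \cite{Z,PJ}.

\begin{Th}\label{SC}
Under Assumption \ref{A1}, $f_{l,n}\to f'_l$ a.s.\ for $l=1,\ldots,k$.
\end{Th}

\begin{proof}
Assume the claim for $l-1$, and let $S$ be the fiber over $f'_{l-1}$. Let $\omega_i(x)$ be the supremum of $|\tau_l(f,x)-\tau_l(\tilde f,x)|$ over $\tilde f\in S$ and $f\in T_l$ within distance $1/i$ of $\tilde f$. This function is universally measurable. Since $S$ is compact, $\omega_i\to0$ a.s., and so $P\omega_i\to0$.

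Apply the strong law to all $\omega_i$, and to $\tau_l(\tilde f,\cdot)$ for $\tilde f$ in a countable dense subset of $S$. It follows that, a.s., $F_{l,n}(h_n)\to F_l(h)$ whenever $h_n\to h\in S$, also along subsequences. As $q_l$ is open, there are $h_n$ in the fiber over $f_{l-1,n}$ with $h_n\to f'_l$. Every cluster point $h$ of $f_{l,n}$ lies in $S$, and $F_{l,n}(f_{l,n})\le F_{l,n}(h_n)$ gives $F_l(h)\le F_l(f_l')$. Hence $h=f_l'$.
\end{proof}

The next lemma is essentially in \cite[Section 2]{LH}.

\begin{Lem}\label{min}
Let $\tau(\theta,x)$ be bounded, with $\tau(\cdot,x)-K|\cdot|^2$ concave. If $\nu$ is a probability measure and $\theta^*$ is an interior local minimizer of $\int\tau(\cdot,x)\,d\nu$, then $\tau(\cdot,x)$ is differentiable at $\theta^*$ for $\nu$-a.e.\ $x$, and the gradient has mean zero.
\end{Lem}

\begin{proof}
The one-sided derivatives at $\theta^*$ in directions $h$ and $-h$ have a nonpositive sum, by concavity. Each has nonnegative mean, by minimality and dominated convergence. So the sum vanishes a.e.\ and both means are zero. Let $h$ run through a basis, and recall that a concave function with all partial derivatives at a point is differentiable there.
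\end{proof}

From now on, $\eta_n=(\theta_{1,n},\ldots,\theta_{k,n})$, with the sample size $n$ as index, denotes the coordinates of $f_{k,n}$. Put $Z_n=\GG_n\psi(0,\cdot)$.

\begin{Th}\label{score}
Under Assumptions \ref{A1} and \ref{A2}, $\Psi(0)=0$ and
\[
\sqrt n\,\Psi(\eta_n)=-Z_n+o_P(1)\ \Rightarrow\ \cN(0,B).
\]
\end{Th}

\begin{proof}
Lemma \ref{min} for $P$ gives $\Psi(0)=0$. For $\Prb_n$ it gives $\Prb_n\psi(\eta_n,\cdot)=0$ as soon as $\eta_n\in U$. Thus $\sqrt n\,\Psi(\eta_n)=-\GG_n\psi(\eta_n,\cdot)$.

For a.e.\ $x$, the functions $\tau_l(\eta_{l-1},\cdot,x)$ converge pointwise to $\tau_l(0,\cdot,x)$ as $\eta_{l-1}\to0$, and the limit is differentiable at $0$. Supergradients of concave functions converge in this situation \cite[Theorem 24.5]{R}. So $\psi(\eta,\cdot)\to\psi(0,\cdot)$ a.s.\ and in $L^2(P)$ as $\eta\to0$. Asymptotic equicontinuity of Donsker classes now yields
\begin{equation}\label{equi}
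\sup_{|\eta|\le\epsilon_n}|\GG_n\psi(\eta,\cdot)-Z_n|=o_P(1)\qquad\text{whenever }\epsilon_n\to0 .
\end{equation}
Theorem \ref{SC} completes the proof.
\end{proof}

\begin{Th}\label{CLT}
Let Assumptions \ref{A1} and \ref{A2} hold.
\begin{itemize}
\item[(i)] If $\Psi$ is differentiable at $0$ with nonsingular derivative $H$, then
\[
\sqrt n\,\eta_n=-H^{-1}Z_n+o_P(1)\ \Rightarrow\ \cN(0,H^{-1}BH^{-T}).
\]
\item[(ii)] Conversely, let $\Psi$ be Lipschitz near $0$ and let $B$ be nonsingular. If $\sqrt n\,\eta_n\Rightarrow\cN(0,\Sigma)$ with $\Sigma$ nonsingular, then $\Psi$ is differentiable at $0$ with nonsingular derivative.
\end{itemize}
\end{Th}

The matrix $H$ is block lower triangular. Its diagonal block $H_{ll}$ is the Hessian of $F_l$ along the fiber, so $H$ is nonsingular exactly when all these Hessians are positive definite. By the delta method, (i) gives normality of every single descriptor that depends differentiably on $\eta$. The factoring charts of \cite{HE} are not needed for this.

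\begin{proof}
(i): Insert $\Psi(\eta_n)=H\eta_n+o_P(|\eta_n|)$ into Theorem \ref{score}.

(ii): The maps $\Gamma_n(h)=\sqrt n\,\Psi(h/\sqrt n)$ are uniformly Lipschitz and vanish at $0$. Let $\Gamma$ be a locally uniform limit along a subsequence. By Theorem \ref{score}, $\Gamma$ carries $\cN(0,\Sigma)$ to $\cN(0,B)$. Write $h_{<l}=(h_1,\ldots,h_{l-1})$. Increments of a semiconcave function along a segment are integrals of any supergradient. Hence $\Gamma_l(h_{<l},\cdot)$ is the gradient of a function $G$, namely the limit of $n\{F_l(h_{<l}/\sqrt n,\cdot/\sqrt n)-F_l(h_{<l}/\sqrt n,0)\}$.

We claim that $G$ is convex. Take $h=\sqrt n\,\eta_n$ and a fixed vector $b$. Optimality of $\theta_{l,n}$, together with \eqref{equi} and $Z_n=-\Gamma_n(h)+o_P(1)$, gives
\[
\int_0^1\big\langle\Gamma_{n,l}\big(h_{<l},h_l+t(b-h_l)\big)-\Gamma_{n,l}(h),\,b-h_l\big\rangle\,dt\ \ge\ o_P(1).
\]
In the limit, $G(b)\ge G(h_l)+\langle\nabla G(h_l),b-h_l\rangle$ for $\cN(0,\Sigma)$-a.e.\ $h$. By continuity this holds for all $h$, which proves the claim.

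Suppose inductively that $\Gamma_{<l}$ is an invertible linear function of $h_{<l}$, determined by $\Sigma$ and $B$. For $h\sim\cN(0,\Sigma)$, conditioning on $h_{<l}$ is then the same as conditioning on $\Gamma_{<l}(h)$. So, for a.e.\ $h_{<l}$, the map $\Gamma_l(h_{<l},\cdot)$ carries $\cN(Mh_{<l},\Sigma')$ to $\cN(M'h_{<l},B')$. Here $M,M'$ and the nonsingular matrices $\Sigma',B'$ are determined by $\Sigma$ and $B$.

By McCann's theorem \cite{M}, a gradient of a convex function that carries an absolutely continuous law to a given law is a.e.\ unique. Therefore
\[
\Gamma_l(h)=M'h_{<l}+S(h_l-Mh_{<l}),
\]
where $S$ is the positive definite solution of $S\Sigma'S=B'$. This completes the induction. Thus $\Gamma$ is linear and invertible, and it is the same for all subsequences. So $\Gamma_n\to\Gamma$ locally uniformly. Choosing $n$ with $1\le\sqrt n|\eta|\le2$ shows that $\Psi(\eta)=\Gamma(\eta)+o(|\eta|)$.
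\end{proof}

\subsection{The Nested Bootstrap}

\begin{Cor}\label{boot}
In the situation of Theorem \ref{CLT}(i), let $\eta_n^*$ be a BN mean of a resample of size $n$. Then the conditional law of $\sqrt n(\eta_n^*-\eta_n)$ converges weakly to $\cN(0,H^{-1}BH^{-T})$, in probability.
\end{Cor}

\begin{proof}
The proof of Theorem \ref{SC} uses countably many laws of large numbers. They hold in probability for the resampled measure $\Prb_n^*$, so $\eta_n^*\to0$ in probability by a subsequence argument. Lemma \ref{min} applies to $\Prb_n^*$. By the bootstrap theorem for Donsker classes \cite[Theorem 23.7]{V}, \eqref{equi} has its analog for $\sqrt n(\Prb_n^*-P)$. Repeating the above proofs and subtracting the expansion of $\eta_n$, we obtain
\[
\sqrt n(\eta_n^*-\eta_n)=-H^{-1}\sqrt n(\Prb_n^*-\Prb_n)\psi(0,\cdot)+o_P(1).
\]
The claim follows from the bootstrap central limit theorem for means.
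\end{proof}

\section{Applications}

\subsection{Differentiability of the Score}

Let $\cH=\{x\in\SSS^m:x_{m+1}=0,\ x_m\le0\}$. This half sphere is the closure of the set of points projected to the antipode of the nested mean.

\begin{Th}\label{diff}
Consider PNS or PNGS with a unique BN population mean.
\begin{itemize}
\item[(i)] If $k<m$ and $\EE[1/\varrho_k(0,X)]<\infty$, then $\Psi$ is differentiable at $0$, with $H=\EE\,D_\eta g(0,X)$. For $k=1$ this holds for every $P$.
\item[(ii)] If $k=m$ and $P$ has a bounded density $\varphi$, then $\Psi$ is Lipschitz near $0$ and $B$ is nonsingular. So the condition in Theorem \ref{CLT}(i) is necessary and sufficient for a nondegenerate centered Gaussian limit of $\sqrt n\,\eta_n$.
\item[(iii)] If moreover $\varphi$ is continuous at almost every point of $\cH$, then $\Psi$ is differentiable at $0$. The rows of $H$ are as in (i), except for the last, which is
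\[
H_m\eta=\EE[D_\eta g_m(0,X)]\,\eta+4\pi\sum_{l=1}^m\langle u_l,e\rangle\int_{\cH}x_l\,\varphi(x)\,d\mathrm{vol}_{m-1}(x).
\]
\end{itemize}
\end{Th}

Part (i) removes the support condition of \cite{J} for a single subsphere. In (iii), the term with $l=m$ is the antipodal correction of \cite{HH}. The other terms arise because the earlier spheres move $\cH$.

\begin{proof}
(i): Use \eqref{all}, $\varrho_l\ge\varrho_k$ and dominated convergence. For $k=1$ use Lemma \ref{moment}.

(ii): The function $\varrho_{m-1}$ is comparable to the distance from a great subsphere of codimension two. So $\EE[1/\varrho_{m-1}(\eta,X)]$ is bounded uniformly in $\eta$, and \eqref{all} handles the blocks $l<m$. For the last block write
\[
\phi(\tilde\eta,x)-\phi(\eta,x)=\chi+2\pi\iota,\qquad \chi\in(-\pi,\pi],\quad\iota\in\{0,\pm1\}.
\]
Here $|\chi|\le C|\tilde\eta-\eta|/\varrho_{m-1}$. Let $v_{m+1}=R_1\cdots R_me$. If $\iota\ne0$, then $\langle x,v_{m+1}\rangle$ changes sign or vanishes between the two parameter values. This has probability $O(|\tilde\eta-\eta|)$, so $\Psi$ is Lipschitz.

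The angles $(d_1,\ldots,d_{m-1},\phi)$ are spherical coordinates, in which $g(0,\cdot)$ is analytic. An a.s.\ linear relation among the coordinates of $g(0,X)$ therefore holds identically. Only $g_1$ depends on $d_1$, and the range of $y_1$ affinely spans $E_1$. So the coefficients of $g_1$ vanish. Continuing with $d_2,\ldots,d_{m-1},\phi$ shows that $B$ is nonsingular.

(iii): Apply the same decomposition to the increment from $0$ to $\eta$. Dominated convergence for $\chi$ gives the first term. The set $\{\varrho_{m-1}\le C|\eta|\}$ has probability $O(|\eta|^2)$. For large $C$, outside this set and a null set, $\iota\neq0$ exactly when $x_m<0$ and $x_{m+1}$ has the opposite sign to
\[
\langle x,v_{m+1}\rangle=x_{m+1}-\sum_{l\le m}\langle u_l,e\rangle x_l+O(|\eta|^2).
\]
In that case $\iota=-\operatorname{sign}x_{m+1}$. Integrate first across $\cH$, and then along $\cH$ using dominated convergence. This gives $\EE\iota=-\sum_l\langle u_l,e\rangle\int_\cH x_l\varphi+o(|\eta|)$. Finally, $g_m=-2\phi$.
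\end{proof}

\begin{Th}
In the situation of Theorem \ref{verify}(ii), if the density $\varphi$ is $C^1$, then so is $\Psi$ near $0$.
\end{Th}

\begin{proof}
Let $\gamma_\eta$ be the geodesic with coordinates $\eta$, started at its nested mean. By regularity there are invertible linear maps $M_\eta$, smooth in $\eta$ and commuting with $SO(D)$, such that $M_0=I$ and $M_\eta\gamma_0(t)=\gamma_\eta(t)$. They are right multiplications by real matrices, or by complex ones if $D=2$. The diffeomorphisms $\Phi_\eta(x)=N(M_\eta^{-T}x)$ satisfy
\[
\langle\Phi_\eta x,A\gamma_\eta(t)\rangle=\langle x,A\gamma_0(t)\rangle/|M_\eta^{-T}x| .
\]
So the optimal pairs $(A,t)$ for $(\eta,\Phi_\eta x)$ do not depend on $\eta$, and neither does $\psi_2(\eta,\Phi_\eta x)$. For a.e.\ $x$, $\psi_1$ is the gradient of $\arccos^2$ of the inner product at the fixed optimal pair. That inner product lies in $[0,1]$, where $\arccos^2$ is smooth. Hence $\psi(\eta,\Phi_\eta x)$ is smooth in $\eta$, with derivatives bounded uniformly in $x$. We may now differentiate
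$\Psi(\eta)=\int\psi(\eta,\Phi_\eta x)\,\varphi(\Phi_\eta x)\,|\det D\Phi_\eta(x)|\,dx$
under the integral.
\end{proof}

\subsection{Sharp Rates for Arbitrary Distributions}

For PNS or PNGS and $c>0$, let $\cP_c$ be the set of laws on $\SSS^m$ having a BN population mean with
\[
F_l(f)-F_l(f_l')\ge c\,\delta(f,f'_l)^2\qquad\text{for all $f$ in the fiber over $f'_{l-1}$ and all $l\le m$.}
\]
Let $d_{\rm H}$ denote the Hausdorff distance. On subspheres it is at most $C\delta$.

\begin{Th}\label{minimax}
For PNS and for PNGS, and for $l=1,\ldots,m$, the following hold.
\begin{itemize}
\item[(i)] For every $c>0$,
\[
\lim_{M\to\infty}\ \sup_n\ \sup_{P\in\cP_c}\Prb\big\{\delta(f_{l,n},f'_l)>Mn^{-2^{-l}}\big\}=0 .
\]
\item[(ii)] There are $c,b>0$, depending only on $m$, such that for all large $n$ and every estimator $\hat p$ of the population descriptor $p^{m-l}$,
\[
\sup_{P\in\cP_c}\Prb\big\{d_{\rm H}(\hat p,p^{m-l})\ge b\,n^{-2^{-l}}\big\}\ge\tfrac14 .
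\]
\end{itemize}
\end{Th}

\begin{proof}[Proof of (i)]
All $O_P$ terms below are uniform in $n$ and $P\in\cP_c$. For PNS and $l<m$, choose the sign so that $r'_l\le\pi/2$. A great sphere through $v'_l$ has expected loss at most $\pi\,\EE\,d(Y_{l-1},v'_l)=\pi r'_l$. Thus $c(\pi/2-r'_l)^2\le\pi r'_l$, and Lemma \ref{moment} gives $\EE[1/s_l]\le C$ uniformly.

Let $Y_l$ and $Y_{l,n}$ be the projections for the population and the sample mean. Put
\[
\epsilon_l=\delta(f_{l,n},f_l'),\qquad \Delta_l=\Prb_n|Y_{l,n}-Y_l|,\qquad \epsilon_0=\Delta_0=0 .
\]
The quotients $\{\tau_l(f,\cdot)-\tau_l(\tilde f,\cdot)\}/\delta(f,\tilde f)$, for $f\neq\tilde f$ in a common fiber, form a bounded tame family. By \eqref{VC}, the supremum $S_n$ of $|\Prb_n-P|$ over this family is $O_P(n^{-1/2})$.

Take a rotation within $C\epsilon_{l-1}$ of the identity that carries $v_{i,n}$ to $v_i'$ for $i<l$, with suitable signs. It maps the sample fiber onto the population fiber and changes $F_{l,n}$ by at most $C(\Delta_{l-1}+\epsilon_{l-1})$. So the image $\tilde f$ of $f_{l,n}$ satisfies
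\[
c\,\delta(\tilde f,f_l')^2\le F_l(\tilde f)-F_l(f'_l)\le S_n\,\delta(\tilde f,f'_l)+C(\Delta_{l-1}+\epsilon_{l-1}).
\]
It follows that
\[
\epsilon_l\le C\big(S_n+\sqrt{\Delta_{l-1}+\epsilon_{l-1}}\big).
\]
For $l<m$ and $t>0$, the bound $|N(a)-N(b)|\le2|a-b|/|a|$ gives
\[
\Delta_l\le C\epsilon_l\,\Prb_n(1/s_l)+2\,\Prb_n\{s_l\le t\}+C\Delta_{l-1}/t .
\]
Here $\Prb_n(1/s_l)=O_P(1)$ and $\Prb_n\{s_l\le t\}\le t\,\Prb_n(1/s_l)$. Choose $t=n^{-2^{-l}}$. By induction, $\epsilon_l$ and $\Delta_l$ are $O_P(n^{-2^{-l}})$.
\end{proof}

Part (ii) is proved in the Appendix, as is the next theorem. It shows that the slow rates are not an effect of letting $P$ vary with $n$.

\begin{Th}\label{fixed}
Let $\beta\in(1/2,1)$ and $\alpha_l=n^{-\beta^{l-1}/2}$. For PNS and for PNGS there is $P\in\cP_c$, for some $c>0$, such that all the Hessians $H_{ll}$ exist and are positive definite, and
\[
\big(\theta_{1,n}/\alpha_1,\ldots,\theta_{m,n}/\alpha_m\big)\Rightarrow(W_1,\ldots,W_m),\qquad W_l\ne0\ \text{a.s.\ for all }l.
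\]
Moreover, $\EE[\varrho_k(0,X)^{-q}]<\infty$ for all $q<\beta$ and $k<m$.
\end{Th}

As $\beta\downarrow1/2$, the exponents approach those of Theorem \ref{minimax}. Letting $\beta\uparrow1$ shows that, for $2\le k<m$, no smaller power of $1/\varrho_k$ suffices in Theorem \ref{diff}(i).

\section{Appendix}

We use the coordinates of Section \ref{pns}, centered at $v_l=e_l$ and $r_l=\pi/2$ for $l<m$, and at $v_m=e_m$. Let $\sigma$ be the reflection with $\sigma e=-e$ that fixes $e^\perp$. In each block of $\eta$ and of $g$, call the $e$-coordinate \emph{odd} and the others \emph{even}. The scalar $g_m$ is odd. Reflecting both the data point and the family changes the signs of the odd coordinates only. Put $\pi_l=\pi$ for $l<m$, and $\pi_m=2\pi$.

\subsection{A Stable Base Distribution}

Let $\phi$ be uniform on $\{-1,0,1\}$, and let $\zeta_1,\ldots,\zeta_{m-1}$ be independent random signs, independent of $\phi$. For small angles $\omega_l>0$ put
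\[
y_{m-1}=\cos\phi\;e_m+\sin\phi\;e,\qquad y_{l-1}=\zeta_l\sin\omega_l\;e_l+\cos\omega_l\;y_l .
\]
Let $\mu$ be the law of $y_0$. It is $\sigma$-invariant and has finite support, on which all losses are smooth near $\eta=0$. By backward induction, the support of $y_l$ affinely spans $E_l$. At $\eta=0$ we have $g_l=2\zeta_l\omega_l(y_l,1)$ for $l<m$, and $g_m=-2\phi$. These blocks are centered and uncorrelated, and their joint covariance $B_\mu$ is nonsingular.

The Fr\'echet function of step $m$ has its unique minimum at $\theta_m=0$, with Hessian $2$. For $l<m$ and $\omega_l=0$, the function of step $l$ vanishes only at $\theta_l=0$, with Hessian $2\EE[(y_l,1)(y_l,1)^T]>0$. Uniqueness and nondegeneracy persist for small $\omega_l$, and the critical point remains $0$. Choosing $\omega_{m-1},\ldots,\omega_1$ in this order, we obtain a law $\mu$ with unique BN mean $0$ and positive definite Hessians.

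\begin{Lem}\label{stable}
There are $\kappa_0,c>0$, depending only on $m$, with the following property. Let $\tilde P=h\mu+\nu$ with a measure $\nu\geq0$, and suppose that $\int g(\eta^*,x)\,d\tilde P=0$. If
\[
\max_{\operatorname{supp}\mu}|h-1|,\qquad |\eta^*|,\qquad \sum_{l=1}^m\int s_l(\eta^*,x)^{-1}\,d\nu
\]
are all at most $\kappa_0$, then the normalization of $\tilde P$ lies in $\cP_c$ and has BN mean $\eta^*$.
\end{Lem}

\begin{proof}
Consider step $l$ on the fiber over $\eta^*_{l-1}$. For small $\kappa_0$, the contribution of $h\mu$ is uniformly strongly convex on a fixed ball around $\theta_l=0$. By \eqref{step}, the integrated score of $\nu$ at $\theta_l$ differs from its value at $\theta_l^*$ by at most $C\kappa_0|\theta_l-\theta_l^*|$. The total score vanishes at $\theta^*_l$, so integration along segments gives quadratic growth on the ball. Outside the ball, the Fr\'echet function of $\mu$ exceeds its minimum by a fixed amount. That of $\tilde P$ differs from it by $O(\kappa_0)$, after the fibers are identified by a rotation.
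\end{proof}

\subsection{Proof of Theorem \ref{minimax}(ii)}

We construct two mirror images that differ by $O(a)$ in their weights, but whose $l$-th descriptors are of order $a^{2^{1-l}}$ apart.

\textbf{The family and the atoms.}
Fix a small $\Lambda>0$ and let $a\to0$. Define
\[
a_1=a,\qquad t_l=\sqrt{a_l},\qquad a_{l+1}=\Lambda t_l ,
\]
so that $a_l/a_{l+1}\to0$. Let $\eta^*$ be given by $u_l=a_le$ and unchanged radii. For $j=1,\ldots,m-1$ put
\[
x_j=\pm N(e_j+t_je_{j+1}),
\]
with the minus sign exactly when $j=m-1$. At $\eta^*$, the rotations $R_l$ with $l<j$ fix $x_j$. Step $j$ produces $y_j=\pm(\cos\vartheta\,e_{j+1}-\sin\vartheta\,e)$ with $\vartheta\sim a_j/t_j=t_j$. The rotation $R_{j+1}^{-1}$ increases $\vartheta$ to $\vartheta+a_{j+1}$. If $j+1<m$, all later projections equal $-e$. From \eqref{g} we read off, at $(\eta^*,x_j)$,
\begin{equation}\label{table}
\begin{array}{lll}
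l<j: & s_l=1, & g_l=0,\\
l=j: & s_l\sim t_j, & g_l^\odd\sim-\pi t_j,\\
l=j+1: & s_l\sim(1+\Lambda)t_j, & g_l^\odd\to-\pi_l,\\
l>j+1: & s_l\ge1/2, & g_l=O(1).
\end{array}
\end{equation}

\textbf{The weights.}
We seek a measure
\[
\tilde P=\big(1+\langle\lambda,g^\ev(0,\cdot)\rangle+w_0\,g_1^\odd(0,\cdot)\big)\mu+\sum_{j=1}^{m-1}w_j\delta_{x_j}
\]
with $\int g(\eta^*,x)\,d\tilde P=0$. This is a square linear system in $(\lambda,w_0,\ldots,w_{m-1})$. Substitute $\lambda=a_m\bar\lambda$ and $w_j=a_{j+1}\bar w_j$. Divide the $l$-th odd equation by $a_l$, and the even equations by $a_m$.

Let $h_l>0$ be the odd diagonal entry of the $l$-th Hessian of $\mu$, and let $h_0=\int g_1^\odd(0,x)^2d\mu>0$. Since $g_l$ depends only on the first $l$ steps,
\[
\int g_l^\odd(\eta^*,x)\,d\mu=h_la_l+o(a_l),\qquad \int g^\ev(0,x)\,g_l^\odd(\eta^*,x)\,d\mu=O(a_l).
\]
The second integral vanishes at $\eta^*=0$ by symmetry. Together with \eqref{table} and $a_{l+1}t_l=\Lambda a_l$, this shows that the coefficients of the odd equations converge to those of
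\begin{align*}
h_1+h_0\bar w_0-\pi\Lambda\bar w_1&=0,\\
h_l-\pi\bar w_{l-1}-\pi\Lambda\bar w_l&=0\qquad(1<l<m),\\
h_m-2\pi\bar w_{m-1}&=0 .
\end{align*}
The coefficients of the even equations converge too. In the limit, the matrix multiplying $\bar\lambda$ is the even block of $B_\mu$. So the limiting system is block triangular and invertible. For small $\Lambda$, its solution has $\bar w_1,\ldots,\bar w_{m-1}$ between positive constants independent of $\Lambda$.

Hence the exact system is solvable for small $a$, with $\lambda\to0$, $w_0=O(a)$ and $0<w_j\le C\Lambda t_j$ for $j\ge1$. By \eqref{table}, $\sum_{j,l}w_j/s_l(\eta^*,x_j)\le C\Lambda$. Fix $\Lambda$ with $C\Lambda\le\kappa_0$. By Lemma \ref{stable}, the normalization $P_+$ of $\tilde P$ lies in $\cP_c$ and has BN mean $\eta^*$. Its mirror image $P_-$ lies in $\cP_c$ and has the reflected BN mean.

\textbf{The two-point argument.}
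The laws $P_\pm$ differ only in the sign of $w_0$, so $dP_+/dP_-=1+O(a)$. The $\chi^2$-divergence of their $n$-fold products is thus at most $(1+Ca^2)^n-1$. For $a=\kappa/\sqrt n$ with a small constant $\kappa$, the products have total variation distance at most $1/2$.

Under $P_+$ we have $\langle v_l,e\rangle\sim a_l$. For $l<m$, the point $z=R_1\cdots R_le$ lies in $p^{m-l}_+$ and satisfies $\langle z,\sigma v_l\rangle\sim-2a_l$, while $p_-^{m-l}$ is orthogonal to $\sigma v_l$. For $l=m$ we have $|v_m-\sigma v_m|\sim2a_m$. In both cases $d_{\rm H}(p_+^{m-l},p_-^{m-l})\ge a_l$ for large $n$. So the two events $\{d_{\rm H}(\hat p,p^{m-l}_\pm)<a_l/2\}$ are disjoint, and their probabilities under $P_+^n$ and $P_-^n$, respectively, sum to at most $3/2$. Since $a_l$ is a constant multiple of $n^{-2^{-l}}$, the proof is complete. \qed

\subsection{Proof of Theorem \ref{fixed}}

\textbf{The distribution.}
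Let $t\in(0,1)$ have distribution function $t^{2\beta}$, and let $\zeta$ be an independent random sign. For $j=1,\ldots,m-1$ let $\nu_j$ be the law of
\[
\pm N(e_j+te_{j+1}+\zeta t^2e),
\]
with the minus sign exactly when $j=m-1$. At $\eta=0$, both $s_j$ and $s_{j+1}$ are comparable to $t$, and all other $s_l$ are at least $1$. Since $2\beta>1$, we have $\EE[1/t]<\infty$. Put
\[
\nu=\kappa\sum_j\nu_j,\qquad \lambda=-B_\mu^{-1}\int g(0,x)\,d\nu,\qquad \tilde P=\big(1+\langle\lambda,g(0,\cdot)\rangle\big)\mu+\nu .
\]
For small $\kappa$, Lemma \ref{stable} shows that the normalization $P$ lies in $\cP_c$ and has BN mean $0$. Let $\kappa'>0$ be the weight of each $\nu_j$ in $P$. The moment claim follows because $\varrho_k$ is at least a constant times $t^2$ under $\nu_j$.

By \eqref{step} and dominated convergence, the Hessians $H_{ll}$ exist. They are positive definite by quadratic growth. The vector $\lambda$ is even, so $P$ is $\sigma$-invariant and $H_{ll}$ does not couple odd and even coordinates. Theorem \ref{CLT}(i) with $k=1$ gives a nondegenerate Gaussian $W_1$.

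\textbf{The order of the later steps.}
For $l\ge2$, write $\bar\Psi_l=Pg_l$ and $D_l(\eta)=\bar\Psi_l(\eta_{l-1},\theta_l)-\bar\Psi_l(0,\theta_l)$. Theorem \ref{score} gives
\begin{equation}\label{eqn}
H_{ll}\theta_{l,n}+o_P(|\theta_{l,n}|)+D_l(\eta_n)=O_P(n^{-1/2}).
\end{equation}
We bound the contributions to $D_l$ using \eqref{step}. Observe that $\EE\min\{1,\epsilon/t^2\}\le C\epsilon^\beta$, and that $\{t\le C|\theta_l|\}$ has probability $o(|\theta_l|)$. Off this set, with $C$ large, $s_l$ at the parameter $(0,\theta_l)$ is comparable to $s_l$ at $0$.
\begin{itemize}
\item The measure $\mu$ and the $\nu_j$ with $j>l$ contribute $O(|\eta_{l-1}|)$, by smoothness.
\item For $\nu_l$, the integrand is at most $C|\eta_{l-1}|/t$ off the exceptional set. The contribution is $O(|\eta_{l-1}|)+o(|\theta_l|)$.
\item For $\nu_j$ with $j<l-1$, the vector $y_{j+1}$ changes by at most $C\min\{1,|\eta_j|/t^2+|\theta_{j+1}|/t\}$, and the remaining steps are Lipschitz. The contribution is $O(|\eta_{l-2}|^\beta+|\eta_{l-1}|)$.
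\item For $\nu_{l-1}$, the integrand is at most $C\min\{1,|\eta_{l-1}|/t^2\}$ off the exceptional set. The contribution is $O(|\eta_{l-1}|^\beta)+o(|\theta_l|)$.
\end{itemize}
Since $\alpha_l=\alpha_{l-1}^\beta$, induction in \eqref{eqn} gives $\theta_{l,n}=O_P(\alpha_l)$. Only $\nu_{l-1}$ contributes to $D_l(\eta_n)$ at this order.

\textbf{The limit.}
Consider deterministic parameters with $\eta_{l-2}=o(\alpha_{l-1})$, $u_{l-1}/\alpha_{l-1}\to u$, $\theta_{l-1}=O(\alpha_{l-1})$ and $\theta_l=O(\alpha_l)$. Substitute $t=s\sqrt{\alpha_{l-1}}$, so that $d(t^{2\beta})=\alpha_l\,d(s^{2\beta})$. For fixed $s$,
\[
y_{l-1}=\pm N\big(te_l+\zeta t^2e-u_{l-1}+o(\alpha_{l-1})\big).
\]
Because $\beta>1/2$, the parameter $\theta_l$ is negligible compared with $\sqrt{\alpha_{l-1}}$. By \eqref{g}, the $u_l$-part of $g_l$ therefore tends to $\pi_lN(\zeta s^2e-\Pi_lu)$ for all but at most one $s$. At the parameter $(0,\theta_l)$ it tends to $\pi_l\zeta e$, which has mean zero. The radial parts, if present, tend to $\pi$ in both cases and cancel. The bound $C\min\{1,s^{-2}\}$ from the last item above is integrable, because $\beta<1$. Hence $D_l/\alpha_l\to\kappa'\,V_l(u)$, where
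\[
V_l(u)=\frac{\pi_l}{2}\int_0^\infty\Big(N(s^2e-\Pi_lu)+N(-s^2e-\Pi_lu)\Big)\,d(s^{2\beta})
\]
is continuous in $u$ and has no radial part. From \eqref{eqn} and the continuous mapping theorem we obtain the joint convergence, with
\[
W_l=-\kappa'H_{ll}^{-1}V_l(u),\qquad u\text{ the $u_{l-1}$-part of }W_{l-1}.
\]

Finally, $z\mapsto z/\sqrt{z^2+b^2}$ is odd and nondecreasing. So if $\langle u,e\rangle\neq0$, the $e$-coordinate of the integrand of $V_l(u)$ never has the sign of $\langle u,e\rangle$, and it has the opposite sign when $s^2<|\langle u,e\rangle|$. Thus $V_l(u)$ has a nonzero odd coordinate whenever $u$ has, and $H_{ll}^{-1}$ preserves this property. The odd coordinate of $W_1$ is a.s.\ nonzero, and hence so is that of every $W_l$. \qed

\end{document}
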